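# A short proof that wide partitions with at most four part sizes are Latin

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chow, Fan, Goemans and Vondrák proved the wide partition conjecture for free matroids for partitions with two distinct part sizes, and for certain partitions with three or four. Allsop, Kotlar and Wanless proved it for three. We give one short argument, without case analysis, for all partitions with at most four distinct part sizes. Its main step is a matrix-scaling proof of the fractional conjecture for every wide partition.

## 1. Introduction

Let $\lambda=(\lambda_1\ge\dots\ge\lambda_\ell>0)$ be a partition. Write $[n]=\{1,\dots,n\}$, and write $(i,x)\in\lambda$ when $i\in[\ell]$ and $x\in[\lambda_i]$.

The partition $\lambda$ is **wide** if every partition $\mu$ formed from some of its parts dominates its conjugate $\mu'$. That is,
$$\mu_1+\dots+\mu_j\ \ge\ \mu'_1+\dots+\mu'_j\qquad\text{for all } j,$$
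where missing parts are zero. It is **Latin** if its Young diagram can be filled so that each row $i$ is a permutation of $[\lambda_i]$ and no column has a repeated entry.

Reiner observed that Latin partitions are wide. Chow and Taylor conjectured the converse, the *wide partition conjecture for free matroids* [3].

### Known results

The main result of Chow, Fan, Goemans and Vondrák [3, Theorems 3–5] is that a wide partition is Latin in each of these cases:

- it has at most two distinct part sizes;
- it has three, and the second or third has multiplicity one;
- it has four, and the second and fourth have multiplicity one;
- it has at most three and is self-conjugate.

For the first and last cases they use a flow characterization of wideness and an alternating-path lemma on chains of stable sets. The last also needs a separate two-case construction. They deduce the two middle cases from an edge-colouring theorem of de Werra, and note that the first also follows from a theorem of Folkman and Fulkerson.

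Allsop, Kotlar and Wanless [2] settled all partitions with three part sizes. They use Hilton's theorem on outline rectangles [6] to reduce the problem to finding an *allocation*. They then solve a system of inequalities in five integer unknowns by case analysis.

Daugherty et al. [4] give further Latin families, not defined by a bound on the number of part sizes. Aharoni, Berger, Guo and Kotlar [1] prove a weaker, covering version of the conjecture for all wide partitions.

### What is new

**Theorem 1.** *Every wide partition with at most four distinct part sizes is Latin.*

This contains all four cases from [3] and the three-size theorem of [2].

A Latin filling is the same as a family of permutation matrices $P_i$ of orders $\lambda_i$, aligned at the top left, with no two 1s in the same position. Here $P_i(x,y)=1$ means that cell $(i,x)$ contains $y$. We first solve the fractional version of this problem, for any number of part sizes.

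**Theorem 2.** *If $\lambda$ is wide, there are doubly stochastic matrices $P_1,\dots,P_\ell$ of orders $\lambda_1,\dots,\lambda_\ell$ which, extended by zeros, satisfy $\sum_i P_i(x,y)\le1$ for all $x,y$.*

To my knowledge, Theorem 2 and the general four-size case of Theorem 1 are new. The conjecture for five or more part sizes is not proved here.

Theorem 2 is what makes the proof simple. It replaces the explicit constructions and their verification, and leaves only a $2\times2$ and a $3\times3$ matrix to be rounded. Wideness is used once, in Lemma 3. No result of [1–4] is assumed, nor are the theorems of de Werra, Folkman–Fulkerson or Hilton.

### Tools

We use three textbook facts. For a matrix $C$ and a vector $r$, write $C(U,V)=\sum_{u\in U,\,v\in V}C(u,v)$ and $r(U)=\sum_{u\in U}r_u$. Throughout, *minor* means $2\times2$ minor.

**(CB) Cauchy–Binet.** Each minor of $AB$ is a sum of products of a minor of $A$ and a minor of $B$. So if all minors of $A$ and $B$ are $\le0$, then all minors of $AB$ are $\ge0$.

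**(F) Max-flow min-cut, in supply–demand form [5].** Let $C$ be a nonnegative matrix, and let $r,s$ be nonnegative vectors with the same total $\sigma$. A matrix $T$ with $0\le T\le C$, row sums $r$ and column sums $s$ exists if and only if
$$C(U,V)\ge r(U)+s(V)-\sigma$$
for all sets $U$ of rows and $V$ of columns. If $C,r,s$ are integral, then $T$ can be chosen integral.

**(K) König's theorem [8].** A bipartite multigraph of maximum degree at most $k$ has a proper $k$-edge-colouring.

Consequently, every bipartite multigraph has a $k$-edge-colouring in which, for every integer $q$, each vertex of degree at most $qk$ meets each colour at most $q$ times. To see this, first split each vertex of degree $\delta$ into $\lceil\delta/k\rceil$ vertices of degree at most $k$. In such a colouring, a vertex of degree exactly $qk$ meets each colour exactly $q$ times.

## 2. The fractional solution

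Fill each row of the diagram in decreasing order, so that cell $(i,x)$ contains $\lambda_i+1-x$. This filling need not be Latin, but it obeys a count that every Latin filling obeys. An equivalent inequality appears as the rectangular "toy example" in [1].

**Lemma 3.** *If $\lambda$ is wide and $j,k\ge1$, then at most $jk$ cells $(i,x)\in\lambda$ satisfy $x\le j$ and $\lambda_i+1-x\le k$.*

*Proof.* Write $z^+=\max(z,0)$. The cells in question are those with $(\lambda_i-k)^+<x\le\min(j,\lambda_i)$. Let $\mu$ consist of the rows containing such a cell. The number of these cells is $\sum_i\min(j,\mu_i)-\sum_i(\mu_i-k)^+$, and
$$\sum_i\min(j,\mu_i)=\mu'_1+\dots+\mu'_j\le\mu_1+\dots+\mu_j\le jk+\sum_i(\mu_i-k)^+.\qquad\square$$

We find the matrices $P_i$ by rescaling rows and columns, as in Sinkhorn's method [9]. The key observation is that rescaling preserves a sign condition on minors, and that under this condition Lemma 3 bounds the scaling potential. Propagating signs of minors by (CB) is a standard device from total positivity [7].

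*Proof of Theorem 2.* Put $N=\lambda_1+1$. Call an $\ell\times N$ matrix **good** if

- it is positive on the cells of $\lambda$ and zero elsewhere;
- its rows are nonincreasing;
- all its minors are $\le0$.

The 0–1 matrix of the diagram is good, because a $2\times2$ submatrix whose lower right entry is 1 consists entirely of 1s.

For good matrices $a,b$ and for $x,y\in[N]$, define
$$Z_{xy}=1+\sum_i a_{ix}b_{iy},\qquad P_i(x,y)=\frac{a_{ix}b_{iy}}{Z_{xy}}.$$
Then $P_i$ is nonnegative and supported on $[\lambda_i]^2$, and $\sum_iP_i(x,y)<1$. To bring its row and column sums close to 1, we use the potential
$$\Phi(a,b)=\sum_{x,y}\log Z_{xy}-\sum_{(i,x)\in\lambda}\log(a_{ix}b_{ix}).$$

**Step 1: $\Phi\ge0$.** Put a row of 1s on top of $a$ and of $b$, obtaining $\hat a$ and $\hat b$. Their minors are still $\le0$, because the rows of $a$ and $b$ are nonincreasing. By (CB), all minors of $Z=\hat a^{\mathsf T}\hat b$ are $\ge0$. Hence
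$$c_{jk}:=\log\frac{Z_{jk}\,Z_{j+1,k+1}}{Z_{j+1,k}\,Z_{j,k+1}}\ge0\qquad(1\le j,k<N).$$
The last row and column of $Z$ consist of 1s, so telescoping gives $\log Z_{xy}=\sum_{j\ge x,\,k\ge y}c_{jk}$. Applying Lemma 3 to the coefficient of each $c_{jk}$, we get
$$\sum_{x,y}\log Z_{xy}=\sum_{j,k}jk\,c_{jk}\ \ge\sum_{(i,x)\in\lambda}\log Z_{x,\lambda_i+1-x}\ \ge\sum_{(i,x)\in\lambda}\log\bigl(a_{ix}\,b_{i,\lambda_i+1-x}\bigr).$$
The last sum equals $\sum_{(i,x)\in\lambda}\log(a_{ix}b_{ix})$, so $\Phi(a,b)\ge0$.

**Step 2: rescaling preserves goodness.** Let $S_{ix}=\sum_y b_{iy}/Z_{xy}>0$. Row $x$ of $P_i$ has sum $r_{ix}=a_{ix}S_{ix}$. Define
$$\tilde a_{ix}=a_{ix}/r_{ix}=1/S_{ix}\quad\text{for }(i,x)\in\lambda,\qquad \tilde a_{ix}=0\quad\text{otherwise}.$$

Taking entrywise reciprocals of a positive matrix reverses the sign of each minor. So the matrix $(1/Z_{xy})$ has minors $\le0$. By (CB), $S$ has minors $\ge0$, and therefore $(1/S_{ix})$ has minors $\le0$. The rows of $(1/S_{ix})$ are nonincreasing, because $Z_{xy}$ is nonincreasing in $x$. Both properties survive entrywise multiplication by the 0–1 matrix of the diagram. Thus $\tilde a$ is good.

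**Step 3: rescaling lowers $\Phi$.** Let $\tilde Z$ be the matrix defined by $\tilde a,b$. Since $\log z\le z-1$,
$$\sum_{x,y}\log\frac{\tilde Z_{xy}}{Z_{xy}}\le\sum_{x,y}\frac{\tilde Z_{xy}-Z_{xy}}{Z_{xy}}=\sum_{(i,x)\in\lambda}(\tilde a_{ix}-a_{ix})S_{ix}=\sum_{(i,x)\in\lambda}(1-r_{ix}).$$
It follows that
$$\sum_{(i,x)\in\lambda}(r_{ix}-1-\log r_{ix})\ \le\ \Phi(a,b)-\Phi(\tilde a,b)\ \le\ \Phi(a,b)-\inf\Phi.\tag{1}$$
The infimum is over all pairs of good matrices, and it is finite by Step 1.

Choose a sequence of good pairs along which $\Phi$ tends to its infimum. The function $r-1-\log r$ is nonnegative, and is bounded away from zero outside any neighbourhood of 1. So (1) gives $r_{ix}\to1$ for every $(i,x)\in\lambda$.

Exchanging $a$ and $b$ preserves $\Phi$ and transposes each $P_i$. Hence the first $\lambda_i$ column sums of $P_i$ also tend to 1. All entries of the $P_i$ lie in $[0,1]$, so a subsequence converges, and its limit is the required family. $\square$

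## 3. Rounding

Choose integers $0=n_0<n_1<\dots<n_p$ that include all part sizes of $\lambda$. Let $m_t\ge0$ be the number of parts equal to $n_t$. Divide $[n_p]$ into blocks $B_u=\{n_{u-1}+1,\dots,n_u\}$ of sizes $d_u=n_u-n_{u-1}$, and put $D(u,v)=d_ud_v$.

An **allocation** is a family of nonnegative real $p\times p$ matrices $T_1,\dots,T_p$ such that

- $T_t$ is supported on $[t]^2$;
- for $u\le t$, row $u$ and column $u$ of $T_t$ each sum to $m_td_u$;
- $T_1+\dots+T_p\le D$.

Integral allocations were introduced in [2]. By Theorem 2, every wide partition has a real allocation, namely
$$T_t(u,v)=\sum_{i:\ \lambda_i=n_t}P_i(B_u,B_v).\tag{2}$$

**Lemma 4.** *If $p=4$ and an allocation exists, then an integral allocation exists.*

*Proof.* The matrix $T_1$ is always integral, since its only possibly nonzero entry is $m_1d_1$. We treat the other three in turn.

**The matrix $T_2$.** Averaging each matrix with its transpose gives an allocation of symmetric matrices. Such allocations form a compact set, so choose one that maximizes $z=T_2(1,2)$. (The same extreme value is used in [2].) Let $T_5=D-T_1-T_2-T_3-T_4\ge0$ be the slack.

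Suppose $z$ is not an integer. Then the nonnegative numbers
$$T_2(1,1)=m_2d_1-z,\qquad T_2(2,2)=m_2d_2-z,\qquad \sum_{t=3}^5T_t(1,2)=d_1d_2-z$$
are all positive. Pick $t\in\{3,4,5\}$ with $T_t(1,2)=T_t(2,1)>0$. In the top left corner, add
$$\varepsilon\begin{pmatrix}-1&1\\1&-1\end{pmatrix}$$
to $T_2$ and subtract it from $T_t$. For small $\varepsilon>0$ this gives a symmetric allocation with larger $z$, a contradiction. So $z$ is an integer, and $T_2$ is integral.

**The matrix $T_3$.** Round each entry of $T_3$ to its floor or ceiling, preserving all row and column sums. This is possible by (F), applied to the row and column sums of $T_3-\lfloor T_3\rfloor$ with capacities $\lceil T_3\rceil-\lfloor T_3\rfloor$. Call the result $T_3+E$. We claim that
$$|E(U,V)|<1\qquad\text{for all }U,V.\tag{3}$$
As $E$ is supported on $[3]^2$, we may assume $U,V\subseteq[3]$. Its row and column sums vanish, so replacing $U$ or $V$ by its complement in $[3]$ only changes the sign of $E(U,V)$. We may therefore assume $|U|,|V|\le1$, and then (3) is clear.

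**The matrix $T_4$.** Let $C=D-T_1-T_2-T_3$. Since $0\le T_4\le C$, (F) gives
$$C(U,V)\ge\max\bigl\{0,\ m_4\bigl(d(U)+d(V)-n_4\bigr)\bigr\}\qquad\text{for all }U,V\subseteq[4].$$
The right side is an integer, and $C-E$ is an integer matrix. So by (3), the same inequalities hold for $C-E$. In particular $C-E\ge0$. By (F), there is an integer matrix $T_4^*$ with $0\le T_4^*\le C-E$ and the same row and column sums as $T_4$.

Now $T_1,\ T_2,\ T_3+E,\ T_4^*$ is an integral allocation. $\square$

## 4. From an allocation to a tableau

The next lemma is due to Allsop, Kotlar and Wanless [2], who deduce it from Hilton's theorem. We prove it directly, by the standard edge-colouring argument that underlies that theorem.

**Lemma 5.** *If $\lambda$ has an integral allocation, then $\lambda$ is Latin.*

*Proof.* Take $T_t(u,v)$ tokens labelled $(t,u,v)$. We give each token a symbol, a column and a row, using (K) each time.

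**Symbols.** Fix $v$. View the tokens $(t,u,v)$ as edges $tu$ of a bipartite multigraph. Each $t\ge v$ has degree $m_td_v$, and each $u$ has degree at most $d_ud_v$. Use (K) to colour these edges with the $d_v$ symbols $y\in B_v$.

After this is done for every $v$, each pair $(t,y)$ with $y\le n_t$ occurs on exactly $m_t$ tokens. Each pair $(u,y)$ occurs on at most $d_u$ tokens.

**Columns.** Fix $u$. View the tokens with second label $u$ as edges $ty$ of a bipartite multigraph. Each $t\ge u$ has degree $m_td_u$, and each $y$ has degree at most $d_u$. Use (K) to colour these edges with the $d_u$ columns $x\in B_u$.

After this is done for every $u$, each pair $(t,x)$ with $x\le n_t$ occurs on exactly $m_t$ tokens. Each pair $(x,y)$ occurs on at most one token.

**Rows.** Fix $t$. The tokens with first label $t$, viewed as edges $xy$, form an $m_t$-regular bipartite graph on two copies of $[n_t]$. By (K), it splits into $m_t$ perfect matchings. Assign one matching to each row of length $n_t$, and for each of its edges $xy$ write $y$ in column $x$ of that row.

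Each row $i$ is now a permutation of $[\lambda_i]$. No column repeats a symbol, because each pair $(x,y)$ occurs on at most one token. $\square$

*Proof of Theorem 1.* Take $p=4$, allowing zero multiplicities if $\lambda$ has fewer than four part sizes. Formula (2) gives an allocation, Lemma 4 gives an integral one, and Lemma 5 gives a Latin filling. $\square$

## 5. Remarks

These remarks are not needed for the proof.

**Two part sizes need neither scaling nor flows.** For $p=2$, set $T_2(1,2)=T_2(2,1)=z$, where $z=\min(m_2d_1,\,m_2d_2,\,d_1d_2)$. The row sums determine the other entries. This is an integral allocation provided that
$$z\ge d_1(m_1+m_2-d_1)\qquad\text{and}\qquad z\ge d_2(m_2-d_2).$$
For the three candidates for $z$, the first inequality reads
$$m_1\le n_1,\qquad m_1d_1+m_2(d_1-d_2)\le d_1^2,\qquad m_1+m_2\le n_2.$$
These follow from Lemma 3 with $(j,k)=(1,n_1)$, $(n_1,n_1)$ and $(1,n_2)$. The second inequality is trivial if $m_2\le d_2$. Otherwise $z=d_2\min(m_2,d_1)$, and it follows from $m_2\le n_2$.

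**The covering theorem of [1] follows from Theorem 2.** Consider the row–column–symbol triples $(i,x,y)$ with $x,y\le\lambda_i$, where $\lambda$ is wide. Give $(i,x,y)$ the weight $P_i(x,y)$. The total weight is $|\lambda|$, and the triples containing any given pair have total weight at most 1. So covering all triples takes at least $|\lambda|$ pairs, and the $|\lambda|$ row–column pairs suffice. This is the main theorem of [1].

**Where four is used.** Only Lemma 4 restricts the number of part sizes. The full conjecture for free matroids would follow from that lemma for arbitrary $p$.
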